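\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\XX}{\mathbf{x}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\F}{\mathcal{F}}
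\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Minimal generators of monomial automorphism groups]{Minimal generators for automorphism groups of zero-dimensional monomial algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words}: monomial algebras, automorphism groups, root subgroups, Levi decomposition.}

\begin{abstract}
Let $G$ be the automorphism group of a zero-dimensional monomial algebra over an algebraically closed field of characteristic zero. D\'iaz, Lucchini Arteche and Manzano-Flores gave an algorithm that selects root subgroups generating $G^0$ together with a maximal torus. Their main theorem states that no selected degree can be omitted, and that no single subgroup can be omitted when the Levi subgroup is a torus. We give a short, self-contained proof. We split the abelianized Lie algebra of the unipotent radical under the center of the Levi subgroup, and show that each nonzero summand is generated in a single degree. Generation and minimality both follow from this. We also obtain a description of the selected subgroups that needs neither an order on the roots nor a recursive search.
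\end{abstract}
\maketitle

\section*{Introduction}

Fix an algebraically closed field $\KK$ of characteristic zero and a monomial ideal $I$ of $\KK[\XX]=\KK[x_1,\dots,x_n]$ such that $A=\KK[\XX]/I$ has finite dimension. The group $G=\Aut_\KK(A)$ is linear algebraic, and the rescalings of the variables form a maximal torus $T$. D\'iaz, Liendo, Manzano-Flores and Regeta \cite[Theorem~4.21]{DLMR24} proved that $T$ and the root subgroups generate the identity component $G^0$, in analogy with Demazure's theorem for toric varieties \cite{Dem70}. This paper is about which root subgroups are needed.

The question was answered by D\'iaz, Lucchini Arteche and Manzano-Flores \cite{DLM26}. They show that a Levi subgroup $L$ of $G^0$ is a product of general linear groups, and they give an algorithm \cite[Algorithm~4.19]{DLM26} that computes a family of root subgroups from the generators of $I$. Their main theorem \cite[Theorem~4.20]{DLM26} makes three assertions. The family generates $G^0$ together with $T$. It no longer does so if all its members of one degree are removed. Finally, if $L=T$, it no longer does so if any one member is removed.

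Their proof starts from all the roots and discards them in stages. The difficulty is that roots can recover one another through brackets with $\Lie(L)$. It is met by a total order with a tie-breaking rule and, for minimality, by a case analysis of iterated brackets of arbitrary length. We avoid this difficulty by working with the $L$-module $Q=\fr/[\fr,\fr]$, where $\fr$ is the Lie algebra of the unipotent radical. Computing $Q$ involves only brackets of two derivations. Minimality holds because distinct selected degrees lie in distinct direct summands of $Q$.

We use no result of \cite{DLM26} or \cite{DLMR24}, but we owe several ingredients to \cite[Section~4]{DLM26}: the three kinds of candidate degrees, the use of a linear form that is positive on the roots of $\fr$, and the criterion in degree $2e_i$. Our bracket identities are also variants of the ones used there. That generation of a nilpotent Lie algebra can be tested on its abelianization is classical. The grading by the center of $L$ is borrowed from the theory of parabolic subgroups \cite{ABS90}. Similar Levi decompositions are known for complete toric varieties \cite{Cox95} and for monomial quotients of path algebras \cite{Str01}, and central series of unipotent groups acting on toric varieties are computed from roots in \cite[Section~5]{APS22}. The results of \cite{DLM26} on the component group and on Anick's theorem are not discussed here.

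\medskip

After the preliminaries of Section~\ref{sec:prelim}, the paper proceeds as follows.

\medskip\noindent\textbf{General structure.} In Section~\ref{sec:structure} a single $\ZZ$-grading gives the Levi decomposition of $G^0$ (Proposition~\ref{prop:levi}) and reduces the problem to generating the module $Q$ (Lemma~\ref{lem:criterion}).

\medskip\noindent\textbf{Generating sets.} In Section~\ref{sec:generators} we compute the summands of $Q$. This yields an explicit family of root subgroups (Algorithm~\ref{alg:main}) and the three assertions above (Theorem~\ref{thm:main}). When $L=T$, the proof also shows that the family has the least possible cardinality.

\medskip\noindent\textbf{An application: the original algorithm.} In Section~\ref{sec:original} we check that every output of \cite[Algorithm~4.19]{DLM26} is an output of Algorithm~\ref{alg:main}. The theorem of \cite{DLM26} therefore follows for the very family for which it was stated.

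\section{Preliminaries}\label{sec:prelim}

Let $\M=(x_1,\dots,x_n)$. As in \cite{DLM26}, we omit the variables that lie in $I$, so that $I\subseteq\M^2$. We write $e_1,\dots,e_n$ for the standard basis of $\ZZ^n$, and we set
$$
\fg=\Der(A),\qquad \partial_i=\frac{\partial}{\partial x_i},\qquad \theta_i=x_i\partial_i,\qquad J_i=I:(I:x_i).
$$
Each $J_i$ is a monomial ideal containing $I$ and $x_i$. A derivation of $\KK[\XX]$ that preserves $I$ and the derivation it induces on $A$, which may be zero, are denoted by the same symbol.

\subsection{Derivations}
The following description is due to Brumatti and Simis \cite{BS95}. We include the proof.

\begin{lemma}\label{lem:basis}
The derivations $u\partial_i$, with $u$ a monomial in $J_i\smallsetminus I$, form a basis of $\fg$. Moreover $1\notin J_i$.
\end{lemma}

\begin{proof}
A derivation of $A$ lifts to a derivation $\sum f_i\partial_i$ preserving $I$, with the $f_i$ unique modulo $I$. Since $I$ is $\ZZ^n$-graded, the homogeneous components of the lift preserve $I$. A component of degree $\alpha\in\ZZ^n_{\geq0}$ is a combination of the $\XX^\alpha\theta_i$, each of which preserves $I$. A component of any other degree is a multiple of a single $u\partial_i$. Now $u\partial_i$ preserves $I$ if and only if $uw/x_i\in I$ for every monomial $w\in I$ divisible by $x_i$, which means that $u\in J_i$. Taking for $w$ the least power of $x_i$ in $I$ shows that $1\notin J_i$.
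\end{proof}

We call these basis elements \emph{monomial derivations}. Every bracket below is computed from
\begin{equation}\label{eq:bracket}
[u\partial_k,\,v\partial_i]=u\,\partial_k(v)\,\partial_i-v\,\partial_i(u)\,\partial_k .
\end{equation}
Giving $\XX^\beta\partial_i$ the degree $\beta-e_i$ defines a grading $\fg=\bigoplus_\alpha\fg_\alpha$, in which $\fg_0=\ft=\Lie(T)$ is spanned by the $\theta_i$. A \emph{root} is a degree $\alpha\neq0$ with $\fg_\alpha\neq0$, and the nonzero elements of such a $\fg_\alpha$ are \emph{root derivations}. A root is \emph{inner} if it lies in $\ZZ^n_{\geq0}$; then $\fg_\alpha$ is spanned by the $\XX^\alpha\theta_j$. Otherwise it is \emph{outer}; then it has exactly one negative coordinate $\alpha_i=-1$, and $\fg_\alpha$ is the line spanned by $\XX^{\alpha+e_i}\partial_i$.

\subsection{Root subgroups}
We use the following standard facts in characteristic zero; see \cite[\S13]{Hum75} and \cite[\S2.2, \S7]{Bor91}.
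\begin{enumerate}[(i)]
\item The Lie algebra of $G$ is $\fg$.
\item A closed connected subgroup of $G^0$ is determined by its Lie algebra, and it is normal if and only if this Lie algebra is an ideal.
\item In a rational representation, a connected group and its Lie algebra have the same invariant subspaces.
\item A subgroup generated by closed connected subgroups is closed and connected, and its Lie algebra is generated by theirs.
\end{enumerate}
A root derivation $D$ is nilpotent, since only finitely many degrees occur in $A$. It defines the \emph{root subgroup} $U_D=\{\exp(tD)\mid t\in\KK\}$. For $D=\XX^\alpha\sum_j p(e_j)\theta_j$, this is the group $U_{\alpha,p}$ of \cite{DLM26}. Let $\F$ be a set of root derivations. By the facts above, $T$ and the $U_D$ with $D\in\F$ generate $G^0$ if and only if $\ft\cup\F$ generates the Lie algebra $\fg$. In this case we call $\F$ \emph{generating}.

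\section{The structure of the identity component}\label{sec:structure}

\subsection{The Levi decomposition}
Write $j\succeq i$ if $x_j\in J_i$, that is, if $x_j\partial_i$ preserves $I$. This relation is reflexive, and it is transitive because $[x_k\partial_j,x_j\partial_i]=x_k\partial_i$ for $k\neq i$. Write $j\sim i$ if $j\succeq i\succeq j$, and $j\succ i$ if $j\succeq i$ and $j\not\sim i$. The classes of $\sim$ are the \emph{blocks}. The block of $i$ is \emph{minimal} if there is no $\ell$ with $i\succ\ell$. For a block $B$, let $V_B$ be the span of the $x_i$ with $i\in B$.

Let $\fl=\bigoplus_B\mathfrak{gl}(V_B)$ be the span of the $x_j\partial_i$ with $j\sim i$, and let $\fr$ be the span of all other monomial derivations. Define the \emph{height} to be the linear form $h\colon\ZZ^n\to\ZZ$ with
$$
h(e_i)=n+\#\{\ell\mid i\succeq\ell\}.
$$

\begin{proposition}\label{prop:levi}
In $\fg=\fl\oplus\fr$, the subalgebra $\fl$ is the part of height zero and $\fr$ is the part of positive height. Moreover $G^0=R\rtimes L$, where $L=\prod_B\GL(V_B)$ and $R$ is the unipotent radical, and $\Lie(R)=\fr$.
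\end{proposition}

\begin{proof}
Since $n<h(e_i)\leq2n$, a monomial derivation $u\partial_i$ with $\deg u\geq2$ has positive height. The others are the $x_j\partial_i$ with $j\succeq i$. Their height is zero if $j\sim i$ and positive if $j\succ i$. This proves the first assertion, and shows that $\fr$ is an ideal.

Let $R$ be generated by the $U_D$ for the root derivations $D\in\fr$. Its Lie algebra is $\fr$, so it is normal in $G^0$. It is unipotent, being unitriangular in the monomial basis of $A$ ordered by height. The connected group $L$ preserves $I$ because $\fl$ does, and it acts faithfully on $A$. As $L$ is reductive, $R\cap L$ is trivial. Finally $RL=G^0$, because $\fr+\fl=\fg$.
\end{proof}

\subsection{A criterion for generation}
Put $Q=\fr/[\fr,\fr]$. This is an $\fl$-module, and it inherits a grading $Q=\bigoplus_\alpha Q_\alpha$. By Proposition~\ref{prop:levi}, every root derivation lies in $\fl$ or in $\fr$.

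\begin{lemma}\label{lem:criterion}
A set $\F$ of root derivations is generating if and only if $\ft\cup(\F\cap\fl)$ generates the Lie algebra $\fl$ and the image of $\F\cap\fr$ generates the $\fl$-module $Q$.
\end{lemma}

\begin{proof}
Let $\fs$ be the graded subalgebra generated by $\ft\cup\F$. If both conditions hold, then $\fl\subseteq\fs$ and $\fr=(\fs\cap\fr)+[\fr,\fr]$. A bracket of two root derivations of $\fr$ has greater height than either of them, so $\fr\subseteq\fs$ by induction on the height.

Conversely, let $\fl'$ be the subalgebra generated by $\ft\cup(\F\cap\fl)$, and let $\fr'\subseteq\fr$ be the preimage of the submodule of $Q$ generated by $\F\cap\fr$. Then $\fr'$ is an ideal of $\fg$, so $\fs\subseteq\fl'\oplus\fr'$. Thus $\fs=\fg$ forces $\fl'=\fl$ and $\fr'=\fr$.
\end{proof}

\begin{definition}
The \emph{type} of $\alpha\in\ZZ^n$ is the vector of block sums $\bar\alpha=\bigl(\sum_{i\in B}\alpha_i\bigr)_B$. We write $\fg^c$ and $Q^c$ for the sums of the $\fg_\alpha$ and of the $Q_\alpha$ over all $\alpha$ of type $c$.
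\end{definition}

The type records the character by which the center of $L$ acts. All degrees of $\fl$ have type zero, so
\begin{equation}\label{eq:types}
Q=\bigoplus_c Q^c\qquad\text{as $\fl$-modules.}
\end{equation}

\section{Generating sets of root subgroups}\label{sec:generators}

We now compute the summands in \eqref{eq:types}. Let $Y$ be the set of degrees of the monomial derivations $u\partial_i\in\fr$ such that $u$ is a minimal generator of $J_i$. Such a $u$ involves no $x_j$ with $j\sim i$: as $x_j\in J_i$, minimality would give $u=x_j$ and $u\partial_i\in\fl$. Hence the roots in $Y$ are outer, and their types have one coordinate equal to $-1$ and the others nonnegative.

\begin{lemma}\label{lem:span}
A monomial derivation of $\fr$ lies in $[\fr,\fr]$ unless it is of one of the following kinds:
\begin{enumerate}[\rm(a)]
\item its degree lies in $Y$;
\item it is $x_kx_j\partial_i$ with $j\sim i$;
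\item it is $x_i^3\partial_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\partial_i\in\fr$ be of none of these kinds. Suppose first that $x_i\nmid u$. Since (a) fails, $u=x_kv$ with $v\in J_i$. Since (b) fails, $v\partial_i\in\fr$. Then $u\partial_i=[v\partial_i,\,x_k\theta_i]\in[\fr,\fr]$.

Otherwise $u\partial_i=\XX^\gamma\theta_i$, with $\deg\XX^\gamma\geq2$ and $\gamma\neq2e_i$. Choose $j$ with $\gamma_j>0$, taking $j\neq i$ if possible. Then
\begin{align*}
[\XX^{\gamma-e_j}\theta_j,\ x_j\theta_i]&=\XX^\gamma\theta_i &&\text{if }\gamma_i=0,\\
[x_j\theta_i,\ \XX^{\gamma-e_j}\theta_i]&=(\gamma_i-2\delta_{ij})\,\XX^\gamma\theta_i &&\text{if }\gamma_i>0.
\end{align*}
All factors lie in $\fr$. The last coefficient is nonzero, because $j=i$ forces $\gamma_i\geq3$.
\end{proof}

In case (a) the type has a negative coordinate, in case (b) it is $\bar e_k$, and in case (c) it is $2\bar e_i$. So each nonzero $Q^c$ is spanned by derivations of just one kind, and we can treat the kinds separately.

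\subsection{The inner degrees}
Let $C_i\subseteq\fg_{e_i}$ be the span of the derivations
$$
x_i\bigl((1+\delta_{i\ell})\theta_k-\theta_\ell\bigr),\qquad\text{where } k\succ\ell\ \text{ and }\ x_ix_\ell\in J_k .
$$

\begin{lemma}\label{lem:ei}
The module $Q^{\bar e_i}$ is generated by $Q_{e_i}$. If the block of $i$ is minimal, then $Q_{e_i}=\fg_{e_i}/C_i$. Otherwise $Q_{e_i}=0$.
\end{lemma}

\begin{proof}
For $k\neq\ell$ we have $[x_k\partial_\ell,\,x_\ell\theta_j]=x_k\theta_j+(\delta_{j\ell}-\delta_{jk})\,x_k\theta_\ell$. Taking first $j=\ell$ and then any $j$, we get
\begin{equation}\label{eq:transfer}
[x_k\partial_\ell,\ \fg_{e_\ell}]=\fg_{e_k}\qquad\text{whenever } k\succeq\ell\text{ and } k\neq\ell .
\end{equation}
In particular $Q_{e_i}=0$ if $i\succ\ell$ for some $\ell$.

By \eqref{eq:transfer}, the submodule generated by $Q_{e_i}$ contains $Q_{e_k}$ for all $k\sim i$. These $e_k$ are all the inner degrees of type $\bar e_i$. By Lemma~\ref{lem:span}, it remains to reach the outer derivations $x_kx_j\partial_\ell$ with $k\sim i$, $j\sim\ell$ and $\ell\notin\{j,k\}$. Such a derivation equals $[x_j\partial_\ell,\,x_k\theta_\ell]\in[\fl,\fg_{e_k}]$, which proves the first assertion.

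Let the block of $i$ be minimal, and consider two monomial derivations of $\fr$ whose degrees add up to $e_i$. One has a linear coefficient and the other a quadratic one. The first is $x_k\partial_\ell$ with $k\succ\ell$, and $k\neq i$ by minimality. The second has the outer degree $e_i+e_\ell-e_k$, so it is $x_ix_\ell\partial_k$. Since $[x_k\partial_\ell,\,x_ix_\ell\partial_k]=x_i((1+\delta_{i\ell})\theta_k-\theta_\ell)$, we get $[\fr,\fr]\cap\fg_{e_i}=C_i$.
\end{proof}

Call an index $i$ \emph{exceptional} if $x_i^3\notin I$ and no $k\neq i$ satisfies
\begin{equation}\label{eq:exceptional}
x_i^2\in J_k\qquad\text{or}\qquad\bigl(x_i^3\in J_k\ \text{ and }\ x_k\in J_i\bigr).
\end{equation}

\begin{lemma}\label{lem:2ei}
If $i$ is not exceptional, then $Q_{2e_i}=0$. If $i$ is exceptional, then $x_i^3\partial_i$ is not a sum of brackets of root derivations, $\{i\}$ is a block, and the class of $x_i^3\partial_i$ is a basis of $Q^{2\bar e_i}$.
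\end{lemma}

\begin{proof}
By Lemma~\ref{lem:span}, $x_i^2\theta_j\in[\fr,\fr]$ for $j\neq i$. We may therefore assume that $x_i^3\notin I$, and ask when $x_i^3\partial_i$ occurs in the bracket of two monomial derivations of nonzero degrees. By \eqref{eq:bracket}, apart from $[x_i^2\partial_i,x_i^2\partial_i]=0$, the only candidates up to order are
$$
[x_i^a\partial_k,\ x_i^{3-a}x_k\partial_i],\qquad k\neq i,\quad a\in\{1,2,3\},
$$
and $x_i^3\partial_i$ has coefficient $1$ in each of them. If both factors preserve $I$, then $k$ satisfies \eqref{eq:exceptional}. So for exceptional $i$ there is no such bracket. In this case $\{i\}$ is a block, since $k\sim i$ implies $x_i^2\in J_k$, and Lemma~\ref{lem:span} gives the description of $Q^{2\bar e_i}$.

Now let $k\neq i$ satisfy \eqref{eq:exceptional}. If $x_i^2\in J_k$, take $a=2$. Otherwise $k\not\sim i$, and we take $a=3$. In both cases the two factors lie in $\fr$, so $Q_{2e_i}=0$.
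\end{proof}

\subsection{The outer degrees}
Let $Z=Y\smallsetminus(Y+Y)$ be the set of elements of $Y$ that are not a sum of two elements of $Y$.

\begin{lemma}\label{lem:outer}
For $\alpha\in Y$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $Q_\alpha=0$;
\item $\alpha\notin Z$;
\item $\alpha$ is a sum of two roots of $\fr$.
\end{enumerate}
If $\alpha\in Z$, then $Q^{\bar\alpha}$ is an irreducible $\fl$-module, and every root of type $\bar\alpha$ lies in $Z$.
\end{lemma}

\begin{proof}
Let $u\partial_i$ be the monomial derivation of degree $\alpha$.

(i)$\Rightarrow$(ii). The subspace $\M\fg$ is a Lie ideal, because $[D,fD']=D(f)D'+f[D,D']$ and $D(f)\in\M$ by Lemma~\ref{lem:basis}. A monomial derivation of $\fr$ lies outside $\M\fg$ exactly when its degree lies in $Y$. If $Q_\alpha=0$, then $u\partial_i$ is a multiple of a bracket of two monomial derivations of $\fr$. Neither of them can lie in $\M\fg$, so $\alpha\in Y+Y$.

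(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Write $\alpha=\beta+\gamma$ with $\beta,\gamma$ roots of $\fr$. Since $\alpha_i=-1$, we may assume that $\beta_i=-1$ and $\gamma_i=0$. Let $v\partial_i$ be the monomial derivation of degree $\beta$. The root $\gamma$ is outer, for otherwise $u=\XX^\gamma v$ would not be a minimal generator of $J_i$. Its monomial derivation is thus $w\partial_k$, with $k\neq i$ and $x_i\nmid w$. Then $[w\partial_k,v\partial_i]=\beta_k\,u\partial_i$, and $\beta_k=\alpha_k+1>0$.

For the last assertion, let $c=\bar\alpha$ and let $B$ be the block of $i$, so that $c_B=-1$. The derivations of $\KK[\XX]$ of type $c$ form the $\fl$-module
$$
V_B^*\otimes\bigotimes_{B'\neq B}\Sym^{c_{B'}}(V_{B'}).
$$
It is irreducible, being an external tensor product of irreducible modules. As $\fg^c$ is a nonzero subquotient of it, $\fg^c$ is irreducible too. If $\alpha\in Z$, then the surjection $\fg^c\to Q^c$ is nonzero, hence bijective. So $Q_\beta\neq0$ for every root $\beta$ of type $c$. Then $\beta\in Y$ by Lemma~\ref{lem:span}, and $\beta\in Z$ by the equivalence above.
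\end{proof}

\subsection{The generating family}

\begin{algorithm}\label{alg:main}
From the minimal generators of $I$, compute those of $J_1,\dots,J_n$. They determine $\succeq$, the blocks and $Y$. Retain the following derivations.
\begin{enumerate}
\item[Step~1.] For each block, enumerated as $i_1,\dots,i_m$, retain $x_{i_s}\partial_{i_{s+1}}$ and $x_{i_{s+1}}\partial_{i_s}$ for $1\leq s<m$.
\item[Step~2.] In each minimal block choose one index $i$. Retain a basis, possibly empty, of a complement of $C_i$ in $\fg_{e_i}$.
\item[Step~3.] For each exceptional index $i$, retain $x_i^3\partial_i$.
\item[Step~4.] For each type occurring in $Z=Y\smallsetminus(Y+Y)$, choose one root in $Z$ of that type and retain its monomial derivation.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\F$ be any output of Algorithm~\ref{alg:main}.
\begin{enumerate}[\rm(i)]
\item The torus $T$ and the subgroups $U_D$ with $D\in\F$ generate $G^0$, and $\ft\cup\F$ generates $\fg$.
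\item If $\alpha$ is a degree occurring in $\F$, then $\F\smallsetminus\fg_\alpha$ is not generating.
\item If $L=T$, then no proper subset of $\F$ is generating. In fact, every generating set of root derivations has at least $\#\F$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:criterion}. Step~1 gives the elementary matrices adjacent to the diagonal in each $\mathfrak{gl}(V_B)$, and these generate $\fl$ together with $\ft$. If one of them is removed, then the others and $\ft$ preserve a proper nonzero subspace of some $V_B$, spanned by an initial or a final segment of its variables. So they no longer generate $\fl$.

By Lemmas~\ref{lem:span}--\ref{lem:outer}, Steps~2--4 do the following and nothing else. For each type $c$ with $Q^c\neq0$, they select \emph{exactly one} degree $\alpha$ of type $c$ and retain a lift of a basis of $Q_\alpha$; moreover $Q_\alpha$ generates the module $Q^c$. By \eqref{eq:types}, the retained derivations generate $Q$. If those of degree $\alpha$ are removed, the classes of the others lie in the proper submodule $\bigoplus_{c\neq\bar\alpha}Q^c$. This proves (i) and (ii).

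If $L=T$, then Step~1 is empty and types coincide with degrees, so $\F$ lifts a basis of $Q$. The $\ft$-module generated by a set of homogeneous elements is their linear span. Hence every generating set spans $Q$, which proves (iii).
\end{proof}

\begin{example}
Let $I=(x_1,x_2)^3+x_3\M\subset\KK[x_1,x_2,x_3]$. Then $J_1=J_2=\M$ and $J_3=(x_1,x_2)^2+(x_3)$, so $\dim G=16$. The blocks are $\{1,2\}$ and $\{3\}$, and only the first is minimal. Step~1 retains $x_1\partial_2$ and $x_2\partial_1$. Since $x_1\theta_3=0$, we have $C_1=\langle x_1\theta_1,x_1\theta_2\rangle=\fg_{e_1}$, so Step~2 retains nothing. No index is exceptional. Finally,
$$
Y=\{e_3-e_1,\ e_3-e_2\}\cup\{2e_1-e_3,\ e_1+e_2-e_3,\ 2e_2-e_3\}.
$$
These roots have types $(-1,1)$ and $(2,-1)$, so $Z=Y$. Thus $G^0$ is generated by $T$ and the root subgroups of $x_1\partial_2$, $x_2\partial_1$, $x_3\partial_1$ and $x_1^2\partial_3$.
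\end{example}

\section{An application: the original algorithm}\label{sec:original}

We restate \cite[Algorithm~4.19]{DLM26} in our notation. Let $\Sigma_L$ be the set of roots of $\fl$. The algorithm begins with our Step~1. It then chooses a set $E_{\min}$ of roots $e_i$ whose indices are pairwise incomparable for $\succeq$, and such that every root $e_k$ satisfies $k\succeq i$ for some $e_i\in E_{\min}$. A root $\alpha$ is called irreducible if $\fg_\alpha$ is not spanned by brackets of root derivations. The candidate degrees are
$$
X=Y\cup E_{\min}\cup\{\text{irreducible roots }2e_i\},
$$
our set $Y$ being denoted $\widetilde G(I)\smallsetminus\Sigma_L$ in \cite{DLM26}. The roots of $\fr$ are totally ordered by a linear form $\Lambda$ that is positive on them and vanishes on $\Sigma_L$. Among roots with the same value, those in $E_{\min}$ come first. The candidates are then treated as follows.
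\begin{enumerate}[(A)]
\item For $2e_i\in X$, the derivation $x_i^3\partial_i$ is retained.
\item For $e_i\in E_{\min}$, one sums the spaces $[\fg_\beta,\fg_\gamma]$ over all decompositions $e_i=\beta+\gamma$ into outer roots with $\beta$ of the form $e_k-e_\ell$ and $\gamma<e_i$. A basis of a complement of this sum in $\fg_{e_i}$ is retained.
\item For $\alpha\in Y$, one splits $\alpha$ into a sum of two roots, and keeps splitting summands in the same way. The aim is that every summand either lies in $\Sigma_L$, or lies in $X$ and is smaller than $\alpha$. If this can be achieved, $\alpha$ is discarded. Otherwise its monomial derivation is retained.
\end{enumerate}
In (C), the first two summands are automatically outer, by the definition of $Y$. The formulation in \cite{DLM26} also asks that one of them need no further splitting. The proof below applies with or without this requirement.

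\begin{proposition}\label{prop:original}
Every output of \cite[Algorithm~4.19]{DLM26} is an output of Algorithm~\ref{alg:main}. Hence \cite[Theorem~4.20]{DLM26} follows from Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:2ei}, rule (A) is Step~3.

By \eqref{eq:transfer}, if $e_k$ is a root and $k\succeq\ell$, then $e_\ell$ is a root. So $E_{\min}$ consists of one $e_i$ from each minimal block for which $\fg_{e_i}\neq0$. In (B), the tie-breaking rule shows that $\gamma<e_i$ if and only if $\Lambda(\beta)>0$, that is, $k\succ\ell$. The sum in (B) is therefore $C_i$, and rule (B) is Step~2.

In Step~4 choose the smallest root of each type occurring in $Z$, and let $\F$ be the resulting output. Its degrees lie in $\Sigma_L\cup X$. We must show that (C) retains $\alpha\in Y$ if and only if $\alpha$ occurs in $\F$.

Suppose that $\alpha$ occurs in $\F$. By Lemma~\ref{lem:outer}, a root in $Z$ can only split into a root in $\Sigma_L$ and a root of its own type, which is again in $Z$. So any sequence of splittings of $\alpha$ leaves a summand in $Z$ of type $\bar\alpha$. This summand is not smaller than $\alpha$, and hence $\alpha$ is retained.

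Suppose that $\alpha$ does not occur in $\F$. Since $\F$ is generating, the line $\fg_\alpha$ is spanned by a bracket $[D_m,[\cdots[D_1,D_0]\cdots]]$ with all $D_s\in\ft\cup\F$, and $m\geq1$. Take $m$ minimal. As $\ft$ acts by scalars on each graded piece, no $D_s$ and no partial bracket lies in $\ft$. Thus $\alpha$ splits into the degrees $\alpha_s$ of the $D_s$, one at a time. If at least two $\alpha_s$ lie outside $\Sigma_L$, then each of them has $\Lambda(\alpha_s)<\Lambda(\alpha)$. Otherwise exactly one does. It has type $\bar\alpha$ and occurs in $\F$, so it is the smallest root of that type and differs from $\alpha$. In both cases $\alpha$ is discarded.
\end{proof}

\begin{remark}
The complement in (B) can be zero, and then $e_i$ does not occur in the output. For $I=(x_1^2,x_1x_2,x_2^3)$, the bracket $[x_1\partial_2,x_2^2\partial_1]=-x_2^2\partial_2$ spans $\fg_{e_2}$, as noted in \cite[Example~4.22(a)]{DLM26}. Since $e_2-e_1$ is not a root, the last assertion of \cite[Lemma~4.8]{DLM26} fails for this ideal. So does the claim in its proof that the subspace denoted there by $D_{e_i}$ is proper, which is used in the minimality argument of \cite{DLM26}. Our proof uses neither statement, so the theorem is unaffected.
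\end{remark}

\end{document}
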